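\documentclass[tbtags,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the Rodrigues formulas]{A short proof of the Rodrigues formulas for the Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe and Vinet gave three expressions, in terms of Dunkl-Cherednik operators, for creation operators that add a column to a Macdonald polynomial. We derive all three from one commutation relation between $x_1\cdots x_k$ and the generating function of the Macdonald operators. The only facts used about the Macdonald polynomials are their eigenvalues and their leading terms. The same argument gives the action of the third expression on an arbitrary Macdonald polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $J_\lambda(x;q,t)$ in $N$ variables \cite{Mac} can be built from the constant $1$ one column at a time. This is done with creation operators $B_k$, $k=1,\dots,N$, such that $B_kJ_\lambda=J_{\lambda+(1^k)}$ whenever $\lambda$ has at most $k$ parts. The resulting Rodrigues formulas extend one found for the Jack polynomials \cite{LVJack}. The main result of Lapointe and Vinet \cite[Theorems 7, 10 and 15]{LV} is that three expressions $B_k^{(1)}$, $B_k^{(2)}$, $B_k^{(3)}$ are creation operators, and that the first two agree on symmetric polynomials. We shall give a short proof of all of this.

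Expression $B_k^{(1)}$ was obtained from the Pieri formula in \cite{LVCre}. The difficult one is $B_k^{(3)}$, which implies the integrality of the $(q,t)$-Kostka coefficients, and for which we know of four proofs. Kirillov and Noumi gave two, both resting on the explicit expansion of the Cauchy kernel in Macdonald polynomials. One computes the action on this kernel with the Mimachi basis \cite{KN1}. The other uses the kernel to reduce to $q=t$, where a determinantal formula applies \cite{KN2}. Lapointe and Vinet also gave two \cite{LV,LVShort}. Both go from $B_k^{(1)}$ to $B_k^{(3)}$ through $B_k^{(2)}$, and use the Pieri formula, a summation of Garsia and Tesler, and the expansion of $J_\lambda$ in two sets of variables. In addition, \cite{LV} needs a normal ordering argument in the Bruhat order and \cite{LVShort} needs a ${}_1\phi_1$ sum. The shortest proofs, \cite{KN2} and \cite{LVShort}, concern $q$-difference operators, and a further computation (\cite[\S7]{KN1}, \cite[Lemma 11]{LV}) is required to identify these with the operators of \cite{LV}.

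None of these tools is used here. We show that moving $x_1\cdots x_k$ across the generating function of the Macdonald operators simply multiplies the first $k$ Dunkl-Cherednik operators by $q$ (Lemma~\ref{shift}). The resulting expression appears in \cite[(58)]{LV} as the dominant term of a normally ordered expansion; our point is that there are no other terms. We then show that each summand of a creation operator comes from one beginning with $x_1\cdots x_k$ by applying Hecke generators (Lemma~\ref{move}). After this, $B_k^{(1)}$ and $B_k^{(3)}$ are treated by linear algebra, independently of each other, and $B_k^{(2)}$ by multiplying out a product.

Several ingredients are borrowed. Lemma~\ref{shift} is deduced from the intertwiner of Knop and Sahi \cite{Knop,Sahi}, rewritten as in Baker and Forrester \cite[\S4]{BF}; Halverson and Ram \cite{HR} use the same rewriting to study multiplication by a single variable. The two-variable computation in Lemma~\ref{move} is of the kind found in the symmetry checks of \cite[(63)]{LV}. Other debts are indicated where they occur.

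Sections 2 and 3 state the standard facts that we need. Section 4 contains the proofs (Theorems \ref{one}, \ref{two} and \ref{three}), and Section 5 records a by-product.

\section{The affine Hecke algebra \cite{KN1,BF}}

Let $\Lambda_N=\mathbb Q(q,t)[x_1,\dots,x_N]$, with $q$ and $t$ indeterminates, and let $\Lambda_N^W$ be the subring of symmetric polynomials. We write $[k]=\{1,\dots,k\}$ and, for $I\subseteq[N]$, $I^c=[N]\setminus I$ and $x_I=\prod_{i\in I}x_i$. The $k$th elementary symmetric polynomial is $e_k=\sum_{|I|=k}x_I$. With $s_i$ the transposition of $i$ and $i+1$, $1\le i<N$, define operators on $\Lambda_N$ by
\begin{equation*}
T_i=1+\frac{x_i-t^{-1}x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
(\omega f)(x)=f(qx_N,x_1,\dots,x_{N-1}).
\end{equation*}
If $s_if=f$, then $T_if=f$ and $T_i$ commutes with multiplication by $f$. One has
\begin{equation}\label{Tx}
T_i^{-1}=tT_i+1-t,\qquad t\,T_ix_iT_i=x_{i+1},
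\end{equation}
and, for $1\le i\le N-1$ and $1\le j\le N-2$,
\begin{equation}\label{om}
\omega x_1=qx_N\omega,\quad \omega x_{i+1}=x_i\omega,\quad
\omega T_{j+1}=T_j\omega,\quad \omega^2T_1=T_{N-1}\omega^2 .
\end{equation}
The Dunkl-Cherednik operators
\begin{equation*}
Y_i=T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad i=1,\dots,N,
\end{equation*}
are invertible, commute with one another, and satisfy
\begin{equation}\label{TY}
T_iY_{i+1}T_i=Y_i,\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1).
\end{equation}
By \eqref{Tx} and \eqref{TY}, $T_i$ commutes with $tY_i+Y_{i+1}$ and with $Y_iY_{i+1}$. Hence, for any scalar $c$,
\begin{equation}\label{pair}
\bigl[\,T_i,\,(1-ctY_i)(1-cY_{i+1})\,\bigr]=0 .
\end{equation}

Let $u$ be an indeterminate, which may be specialized in any of the identities below. For $K=\{k_1<\dots<k_m\}\subseteq[N]$ put
\begin{equation*}
Y_{K,u}=\prod_{s=1}^m(1-ut^{m-s}Y_{k_s}).
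\end{equation*}
We also set
\begin{equation*}
\xi_i=t^{N-i}Y_i,\qquad D(u)=Y_{[N],u}=\prod_{i=1}^N(1-u\xi_i).
\end{equation*}
By \eqref{TY} and \eqref{pair}, $D(u)$ commutes with $T_1,\dots,T_{N-1}$.

Finally, the Knop-Sahi operator $\Phi=x_N\omega$ satisfies
\begin{equation}\label{KS}
\xi_i\Phi=\Phi\,\xi_{i+1}\quad(i<N),\qquad \xi_N\Phi=q\,\Phi\,\xi_1 .
\end{equation}
These relations are well known, but we include their verification. From \eqref{Tx} and \eqref{om} we get $T_j\Phi=\Phi T_{j+1}$ for $j\le N-2$, and
\begin{equation*}
T_{N-1}\omega\,\Phi=T_{N-1}x_{N-1}\omega^2=t^{-1}x_NT_{N-1}^{-1}\omega^2=t^{-1}\Phi\,\omega T_1^{-1}.
\end{equation*}
Moving $\Phi$ through the factors of $Y_i$ thus gives $Y_i\Phi=t^{-1}\Phi Y_{i+1}$ for $i<N$. For $i=N$,
\begin{equation*}
Y_N\Phi=\omega T_1^{-1}\cdots T_{N-1}^{-1}x_N\omega
=t^{N-1}\omega x_1T_1\cdots T_{N-1}\omega=qt^{N-1}\Phi Y_1 .
\end{equation*}

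\section{The Macdonald polynomials \cite{Mac}}

Partitions are regarded as weakly decreasing elements of $\mathbb N^N$, and $\ell(\lambda)$ is the number of non-zero parts of $\lambda$. For any $\alpha\in\mathbb N^N$ let
\begin{equation*}
a_\alpha(u)=\prod_{i=1}^N(1-uq^{\alpha_i}t^{N-i}),\qquad
V_\alpha=\{g\in\Lambda_N: D(u)g=a_\alpha(u)g\}.
\end{equation*}
The set of monomials $q^{\alpha_i}t^{N-i}$ determines $\alpha$. The $V_\alpha$ are therefore joint eigenspaces of the coefficients of $D(u)$ with distinct joint eigenvalues, and \emph{their sum is direct}.

The monic Macdonald polynomials $P_\lambda$ form a basis of $\Lambda_N^W$. We use only the following two facts about them \cite[(1.4), (1.5), (2.21)]{KN1}:
\begin{enumerate}
\item[(i)] the lexicographically largest monomial of $P_\lambda$ is $x^\lambda$, with coefficient $1$;
\item[(ii)] $D(u)P_\lambda=a_\lambda(u)P_\lambda$, that is, $P_\lambda\in V_\lambda$.
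\end{enumerate}
With $\lambda'$ the conjugate partition, the integral form is defined by
\begin{equation*}
J_\lambda=c_\lambda P_\lambda,\qquad
c_\lambda=\prod_{(i,j)\in\lambda}\bigl(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\bigr).
\end{equation*}
If $\ell(\lambda)\le k$, the diagram of $\lambda+(1^k)$ is that of $\lambda$ with a new first column of length $k$, so that
\begin{equation}\label{c}
\frac{c_{\lambda+(1^k)}}{c_\lambda}=\prod_{i=1}^k(1-q^{\lambda_i}t^{k+1-i}).
\end{equation}

\section{Creation operators}

Let $1\le k\le N$ and $(a;t)_m=\prod_{j=0}^{m-1}(1-at^j)$. The operators of \cite{LV} are the following.

\medskip
\noindent$\bullet$ Expression 1
\begin{equation*}
B_k^{(1)}=\frac{1}{(q^{-1};t^{-1})_{N-k}}\,D(t^{k+1-N}q^{-1})\,e_k .
\end{equation*}
$\bullet$ Expression 2
\begin{equation*}
B_k^{(2)}=\sum_{|I|=k}x_I\sum_{m=0}^{N-k}\ \sum_{\substack{I'\subseteq I^c\\|I'|=m}}
\frac{q^{-m}\,t^{-d(I',I^c)}}{(t^{k+1-N}q^{-1};t)_m}\,Y_{I\cup I',t^{1-m}} .
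\end{equation*}
Here $d(I',I^c)=\sum_{s=1}^m(j_s-s+1)$, where $j_1<\dots<j_m$ are the positions of the elements of $I'$ when those of $I^c$ are numbered $0,1,2,\dots$ in increasing order.

\medskip
\noindent$\bullet$ Expression 3
\begin{equation*}
B_k^{(3)}=B_k(t),\qquad\text{where}\quad B_k(u)=\sum_{|I|=k}x_IY_{I,u}.
\end{equation*}

Our aim is to show that $B_k^{(i)}J_\lambda=J_{\lambda+(1^k)}$ for $\ell(\lambda)\le k$ and $i=1,2,3$. Adding the columns of a partition from the shortest to the longest then gives the Rodrigues formulas
\begin{equation}\label{Rod}
J_\lambda=(B_N^{(i)})^{\lambda_N}(B_{N-1}^{(i)})^{\lambda_{N-1}-\lambda_N}\cdots(B_1^{(i)})^{\lambda_1-\lambda_2}\cdot1 .
\end{equation}

We begin with the commutation relation. Put
\begin{equation*}
D_k(u)=\prod_{i\le k}(1-qu\xi_i)\prod_{i>k}(1-u\xi_i).
\end{equation*}

\begin{lemma}\label{shift}
For $0\le k\le N$, we have $D(u)\,x_{[k]}=x_{[k]}\,D_k(u)$ as operators on $\Lambda_N$.
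\end{lemma}

\begin{proof}
The case $k=0$ is trivial, and we use induction on $k$. By \eqref{Tx},
\begin{equation*}
\Phi=x_NT_{N-1}^{-1}\cdots T_1^{-1}Y_1
=t^{N-k}\,T_{N-1}\cdots T_k\,x_k\,T_{k-1}^{-1}\cdots T_1^{-1}\,Y_1 .
\end{equation*}
Since $x_{[k-1]}$ commutes with $T_k,\dots,T_{N-1}$ and $x_{[k]}$ commutes with $T_1,\dots,T_{k-1}$,
\begin{equation*}
x_{[k-1]}\Phi=R\,x_{[k]}Y_1,\qquad R=t^{N-k}\,T_{N-1}\cdots T_k\,T_{k-1}^{-1}\cdots T_1^{-1}.
\end{equation*}
Thus $x_{[k]}=R^{-1}x_{[k-1]}\Phi Y_1^{-1}$. Move $D(u)$ from left to right through these four factors. It commutes with $R^{-1}$. It becomes $D_{k-1}(u)$ on passing $x_{[k-1]}$, by induction, and then $D_k(u)$ on passing $\Phi$, by \eqref{KS}. Lastly, $D_k(u)$ commutes with $Y_1^{-1}$.
\end{proof}

Next we pass from $[k]$ to an arbitrary $k$-element set $I$. Let $v_I$ be the permutation of $[N]$ that maps $[k]$ onto $I$ and $[k]^c$ onto $I^c$, both increasingly.

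\begin{lemma}\label{move}
For each $k$-element set $I$ there is a product $R_I$ of operators $tT_i$ such that, for all $f\in\Lambda_N^W$ and all $K\supseteq[k]$,
\begin{equation*}
R_I\,x_{[k]}\,Y_{K,u}f=x_I\,Y_{v_I(K),u}f .
\end{equation*}
\end{lemma}

\begin{proof}
Take $R_{[k]}=1$ and use induction on the sum of the elements of $I$. If $I\ne[k]$, choose $i\notin I$ with $i+1\in I$, and set $I_0=s_i(I)$ and $R_I=tT_iR_{I_0}$. Then $v_I=s_iv_{I_0}$, and $tT_ix_{I_0}=x_IT_i^{-1}$ by \eqref{Tx}. The set $L=v_{I_0}(K)$ contains $I_0$, hence $i$, and it remains to check that
\begin{equation*}
T_i^{-1}Y_{L,u}f=Y_{s_i(L),u}f .
\end{equation*}
If $i+1\in L$, then $s_i(L)=L$, and $T_i$ commutes with $Y_{L,u}$ by \eqref{TY} and \eqref{pair} and fixes $f$. If $i+1\notin L$, then $T_i$ commutes with every factor of $Y_{L,u}$ except one of the form $1-cY_i$. For that factor, $T_i^{-1}Y_i=Y_{i+1}T_i$ gives $T_i^{-1}(1-cY_i)f=(1-cY_{i+1})f$.
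\end{proof}

Now put $U=\sum_{|I|=k}R_I\,x_{[k]}$. As $D(u)$ commutes with each $R_I$, the two lemmas give
\begin{align}
D(u)\,U&=U\,D_k(u),\label{U1}\\
U\,Y_{K,u}f&=\sum_{|I|=k}x_I\,Y_{v_I(K),u}f\qquad(f\in\Lambda_N^W,\ K\supseteq[k]).\label{U2}
\end{align}
Taking $K=[k]$, and then $u=0$, we have in particular
\begin{equation}\label{U3}
B_k(u)f=U\,Y_{[k],u}f,\qquad e_kf=Uf\qquad(f\in\Lambda_N^W).
\end{equation}

For $A\subseteq[N]$, let $1_A\in\mathbb N^N$ be the indicator vector of $A$. Given a partition $\lambda$, we call $A$ \emph{admissible} if $|A|=k$ and $\lambda+1_A$ is a partition.

\begin{proposition}\label{action}
For every partition $\lambda$ there are $\psi_A\in\mathbb Q(q,t)$, with $\psi_{[k]}=1$, such that
\begin{align}
e_kP_\lambda&=\sum_A\psi_A\,P_{\lambda+1_A},\label{e}\\
B_k(u)P_\lambda&=\sum_A\psi_A\prod_{i\in A}(1-uq^{\lambda_i}t^{k-i})\;P_{\lambda+1_A},\label{B}
\end{align}
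both sums being over the admissible sets $A$.
\end{proposition}

\begin{proof}
Let $z_i=q^{\lambda_i}t^{N-i}$ and $M=\mathbb Q(q,t)[\xi_1,\dots,\xi_N]\,P_\lambda$. Since the $\xi_i$ commute, (ii) shows that
\begin{equation}\label{char}
\prod_j(1-u\xi_j)=\prod_j(1-uz_j)\quad\text{on }M .
\end{equation}
The elementary symmetric functions of the $\xi_j$ thus act on $M$ as those of the $z_j$. Hence $\prod_j(\xi_i-z_j)=\prod_j(\xi_i-\xi_j)=0$ on $M$ for each $i$. The $z_j$ are distinct, so the $\xi_i$ are simultaneously diagonalizable on $M$. By \eqref{char}, their eigenvalues on a joint eigenvector are $z_1,\dots,z_N$ in some order.

Decompose $P_\lambda$ into joint eigenvectors. For $|A|=k$, let $f_A$ be the sum of those on which $\xi_1,\dots,\xi_k$ have the eigenvalues $z_i$, $i\in A$, in some order. Then $P_\lambda=\sum_{|A|=k}f_A$ and, as $Y_{[k],u}=\prod_{i\le k}(1-ut^{k-N}\xi_i)$,
\begin{equation}\label{fA}
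D_k(u)f_A=a_{\lambda+1_A}(u)f_A,\qquad
Y_{[k],u}f_A=\prod_{i\in A}(1-uq^{\lambda_i}t^{k-i})\,f_A .
\end{equation}
The first equation and \eqref{U1} give $Uf_A\in V_{\lambda+1_A}$, while \eqref{U3} gives
\begin{equation*}
e_kP_\lambda=\sum_{|A|=k}Uf_A .
\end{equation*}
The left side is symmetric, so it is also a linear combination of the $P_\mu\in V_\mu$. Because the sum of the $V_\alpha$ is direct, the two decompositions agree term by term. That is, $Uf_A$ is a multiple $\psi_AP_{\lambda+1_A}$ if $A$ is admissible, and is zero otherwise. This proves \eqref{e}. Applying $U$ to the second equation of \eqref{fA}, summing over $A$ and using \eqref{U3}, we obtain \eqref{B}. Finally, by (i), comparing the coefficients of $x^{\lambda+(1^k)}$ in \eqref{e} gives $\psi_{[k]}=1$.
\end{proof}

Suppose that $\ell(\lambda)\le k$. An admissible set $A\ne[k]$ contains some $j>k$, so the partition $\lambda+1_A$ has more than $k$ parts. Since $\lambda_{k+1}=0$, we conclude that
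\begin{equation}\label{row}
k+1\in A\quad\text{for every admissible }A\ne[k].
\end{equation}

\begin{theorem}\label{one}
If $\ell(\lambda)\le k$, then $B_k^{(1)}J_\lambda=J_{\lambda+(1^k)}$.
\end{theorem}

\begin{proof}
We argue as in \cite{LVCre}, with \eqref{e} in place of the Pieri formula. The eigenvalue of $D(t^{k+1-N}q^{-1})$ on $P_\mu$ is $\prod_{i=1}^N(1-q^{\mu_i-1}t^{k+1-i})$. It vanishes if $\mu_{k+1}=1$, so by \eqref{row} only the term $P_{\lambda+(1^k)}$ of \eqref{e} survives. By \eqref{c}, the eigenvalue on this term is $(q^{-1};t^{-1})_{N-k}\,c_{\lambda+(1^k)}/c_\lambda$.
\end{proof}

\begin{theorem}\label{two}
We have $B_k^{(2)}f=B_k^{(1)}f$ for all $f\in\Lambda_N^W$. In particular, $B_k^{(2)}J_\lambda=J_{\lambda+(1^k)}$ if $\ell(\lambda)\le k$.
\end{theorem}

\begin{proof}
Let $n=N-k$. By \eqref{U3} and \eqref{U1},
\begin{equation*}
(q^{-1};t^{-1})_n\,B_k^{(1)}f=U\,D_k(t^{1-n}q^{-1})f
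=U\,Y_{[k],t}\prod_{j=0}^{n-1}(1-q^{-1}t^{-j}Y_{k+1+j})\,f .
\end{equation*}
We multiply out the last product from $j=0$ upwards, splitting each factor as in the proof of \cite[Lemma 9]{LV}:
\begin{equation*}
1-q^{-1}t^{-j}Y_{k+1+j}=(1-q^{-1}t^{r-j})+q^{-1}t^{r-j}(1-t^{-r}Y_{k+1+j}).
\end{equation*}
This holds for every $r$. In each term of the expansion we let $r$ be the number of earlier factors from which the second summand was taken.

Consider the term that takes the second summand at $j_1<\dots<j_m$, and put $I'=\{k+1+j_1,\dots,k+1+j_m\}$. At $j_s$ we have $r=s-1$, so these summands multiply to $q^{-m}t^{-d(I',[k]^c)}Y_{I',t^{1-m}}$. At the remaining places $j-r$ runs through $0,\dots,n-m-1$, so the first summands multiply to
\begin{equation*}
(q^{-1};t^{-1})_{n-m}=\frac{(q^{-1};t^{-1})_n}{(t^{1-n}q^{-1};t)_m}.
\end{equation*}
Since $Y_{[k],t}\,Y_{I',t^{1-m}}=Y_{[k]\cup I',t^{1-m}}$, we arrive at
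\begin{equation*}
B_k^{(1)}f=\sum_{m=0}^{n}\ \sum_{\substack{I'\subseteq[k]^c\\|I'|=m}}
\frac{q^{-m}\,t^{-d(I',[k]^c)}}{(t^{1-n}q^{-1};t)_m}\;U\,Y_{[k]\cup I',t^{1-m}}f .
\end{equation*}
Now apply \eqref{U2}. As $v_I$ maps $[k]^c$ increasingly onto $I^c$, the set $v_I(I')$ runs over the subsets of $I^c$, and $d(v_I(I'),I^c)=d(I',[k]^c)$. The right side is therefore $B_k^{(2)}f$.
\end{proof}

The equality $B_k^{(1)}=B_k^{(2)}$ of \cite[Theorem 10]{LV} has to be read on $\Lambda_N^W$, as above, for it fails on $\Lambda_N$. Indeed, when $N=2$, the images of the polynomial $x_2$ under $B_1^{(1)}$ and $B_1^{(2)}$ contain $x_2^2$ with the coefficients $1-qt$ and $1-qt^2$ respectively.

\begin{theorem}\label{three}
If $\ell(\lambda)\le k$, then $B_k^{(3)}J_\lambda=J_{\lambda+(1^k)}$.
\end{theorem}

\begin{proof}
Set $u=t$ in \eqref{B}. By \eqref{row}, every term with $A\ne[k]$ contains the factor $1-q^{\lambda_{k+1}}=0$. By \eqref{c}, the term with $A=[k]$ is $(c_{\lambda+(1^k)}/c_\lambda)\,P_{\lambda+(1^k)}$.
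\end{proof}

The three Rodrigues formulas \eqref{Rod} are thus proved.

\section{Conclusion}

Proposition~\ref{action} places no restriction on $\ell(\lambda)$. For $u=t$, formula \eqref{B} is the deformed Pieri formula conjectured, in $q$-difference form, in \cite[Conjecture 8]{LVCre} and recalled at the end of \cite{LV}. It was already observed in \cite{LVCre} that this formula would imply Theorem~\ref{three}. Its counterpart for Schur functions is \cite[(4.16)]{KN2}, where it is used in the same way.

The commutativity conjectured in \cite{LVCre,LV} now follows by the argument proposed in \cite{LVCre}. Let $z$ be an indeterminate and define $F$ by
\begin{equation*}
FP_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-1}t^{1-i})\,P_\lambda .
\end{equation*}
Then \eqref{e} and \eqref{B} say that $B_k(zt^{1-k})=Fe_kF^{-1}$ on symmetric polynomials over $\mathbb Q(q,t,z)$. The operators $B_k(zt^{1-k})$, $k=1,\dots,N$, therefore commute on symmetric polynomials. Being polynomial in $z$, they do so for every value of $z$, and in particular for $z=t^\kappa$. We claim no priority for this by-product: related commuting families arise from the $q$-Dunkl operators of \cite{BF} and from the cyclotomic double affine Hecke algebras of \cite{BEF}.

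\end{document}
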